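# Aligned Lattice Quantization Achieves the Capacity of the Common-Noise Gaussian Primitive Diamond Channel with Opposite-Sign Gains at High Relay Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian primitive diamond channel with perfectly correlated noises, two relays observe $\alpha X+Z$ and $\beta X+Z$ and reach the receiver over digital links of capacities $R_1$ and $R_2$. This paper determines the exact capacity on an unbounded parameter set with nonempty interior, on which the cut-set bound is not achievable. Suppose that the gains have opposite signs, the power satisfies $|\alpha\beta|P>1$, the sum $R_1+R_2$ exceeds an explicit finite threshold, and the links are not too unbalanced. Then the capacity is
$$\tfrac12\log\frac{\sqrt{Q^2+4Qe^{2(R_1+R_2)}}-Q}{2},\qquad Q=(\alpha-\beta)^2P .$$
It is achieved by placing the input on the lattice with which both relays quantize, so that they make the same quantization error. The converse holds for arbitrary codes. For unbalanced links, the capacity is determined up to a gap exponentially small in the link rates. On the anti-symmetric channel, the best previously known rate is shown to be strictly suboptimal wherever its optimality was open, with a loss approaching half a bit.

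## I. Introduction

Suppose that a transmitter of power $P$ is heard by two relays as $X+Z$ and $-X+Z$, with the same noise $Z\sim\mathcal N(0,1)$. Each relay can send $\bar R$ nats per channel use to a receiver. With unlimited links, a subtraction would recover $X$ exactly. With finite links, part of each link must be spent on describing the noise. How much of it?

Guo, Draper, and Yu [1] showed that modulo quantization (MQ) achieves the rate $\bar R$ at any positive power. Combined with decode-forward (DF), it achieves $\bar R+\frac14\log(1+P)$ for large $\bar R$, whereas the cut-set bound is $\bar R+\frac12\log(1+P)$. The gap between the two grows without bound in $P$.

Neither bound is the capacity. We show that for every $P>1$ and every $\bar R$ above a finite threshold, the capacity equals
$$\tfrac12\log\Big(2\sqrt{P^2+Pe^{4\bar R}}-2P\Big),$$
which is close to $\bar R+\frac14\log 4P$.

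### A. Related Work

The diamond network is due to Schein [2], and its Gaussian primitive version to Sanderovich, Shamai, Steinberg, and Kramer [3]. For independent noises, Wu, Özgür, Peleg, and Shamai [4] improved on the cut-set bound. The recent converse of Gündüz, Liu, and Liu [5] also assumes independent noises, and coincides with [4] in the Gaussian case.

Sanderovich, Peleg, and Shamai [6] used modulo-lattice operations at the relays against an unknown common interferer and derived scaling laws. The closest work is [1], which introduces MQ and MQ-DF and finds the capacity in regimes where the cut-set bound is achievable.

Our scheme rests on the property that underlies MQ: a lattice quantizer commutes with lattice shifts. The use of a common algebraic code at separate encoders goes back to Körner and Marton [7] and, for Gaussian sources, to Krithivasan and Pradhan [8]. The input is shaped by dithered lattice Gaussian sampling, as in [9].

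The converse uses Ozarow's device [10] of an auxiliary observation that makes two descriptions conditionally independent. This device was applied to diamond channels with a multiple-access second hop in [11]. We combine it with conditionally independent copies, familiar from Zhang and Yeung [12], and with the entropy power inequalities (EPIs) of Costa [13] and Courtade [14].

### B. Main Contributions

We first introduce *aligned lattice quantization* (ALQ) and derive its rate (Theorem 1). In MQ, each relay discards the coarse part of its quantization index. In ALQ the whole index is kept, the input is shaped, and the two indices are compressed by Slepian–Wolf coding.

Next, for $\alpha\beta P\le-1$, we prove an upper bound that ALQ approaches exponentially fast as the link rates grow (Theorem 2).

The main result is that ALQ is *exactly* optimal at finite link rates (Theorem 4). It follows from a sharp, dimension-free inequality between what the relay messages reveal about the input and what they reveal about the noise (Theorem 3).

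We do not determine the exact capacity for all parameters. Theorem 4 does not cover gains of equal sign, the range $|\alpha\beta|P\le1$, or small or very unbalanced link rates.

### C. Paper Organization and Notation

Section II collects facts on lattice quantization. Section III presents the scheme and the capacity results. Section IV proves the main inequality, Section V treats non-perfect correlation, and Section VI concludes.

Logarithms are natural, and $\psi(x)=\frac12\log(1+x)$. Variances of vectors are per coordinate, and blocklength superscripts are dropped. The symbols $G,G'$ denote standard Gaussian vectors independent of everything else.

## II. Lattice Quantization

Let $\Lambda\subset\mathbb R^\ell$ be a lattice with Voronoi cell $\mathcal V$. Write $\lceil y\rfloor_\Lambda$ for the nearest lattice point, with ties broken in a shift-invariant way, and $y\bmod\Lambda=y-\lceil y\rfloor_\Lambda$. Scale $\Lambda$ so that the uniform distribution on $\mathcal V$ has variance $v$, and put
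$$\epsilon_\Lambda=\tfrac12\log(2\pi e v)-\tfrac1\ell\log|\mathcal V|\ \ge 0 .$$
There are lattices with $\epsilon_\Lambda\to0$ as $\ell\to\infty$ [15]. The following lemma is proved in Appendix A.

**Lemma 1.**
(a) If $A$ has a bounded density and finite variance, then $H(A\mid A\bmod\Lambda)=h(A)-h(A\bmod\Lambda)$.

(b) If $A\sim\mathcal N(a,\sigma^2I)$ with $\sigma^2>v$, then
$$h(A\bmod\Lambda)\ge\log|\mathcal V|-\frac{v}{\sigma^2-v}\,\ell\,\epsilon_\Lambda .$$

## III. Gaussian Primitive Diamond Channel with Perfect Noise Correlation

### A. Channel Model

A uniformly distributed message is mapped to a codeword $X\in\mathbb R^n$ with $\|X\|^2\le nP$. Relay $i$ observes
$$Y_i=\alpha_iX+Z,\qquad Z\sim\mathcal N(0,I_n),$$
where $(\alpha_1,\alpha_2)=(\alpha,\beta)$ and $\alpha\ne\beta$. It sends $V_i=f_i(Y_i)$, which takes at most $e^{nR_i}$ values. The receiver decodes from $V=(V_1,V_2)$. The capacity $C_\diamond$ is the supremum of the rates achievable with vanishing average error probability. Throughout,
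$$d=\alpha-\beta,\qquad Q=d^2P .$$
Every reliable sequence of codes of rate $R$ satisfies, by Fano's inequality and the link constraints,
$$nR\le I(X;V)+o(n),\qquad H(V)\le n(R_1+R_2).\tag{1}$$

### B. Known Capacity Bounds

The cut-set bound is
$$C_\diamond\le\min\{R_1+R_2,\ R_1+\psi(\beta^2P),\ R_2+\psi(\alpha^2P)\}.\tag{2}$$
By [1, Thm. 4], it is tight when DF can fill both links, when $R_1-R_2\ge\psi(\alpha^2P)$, and when $R_2-R_1\ge\psi(\beta^2P)$.

The *anti-symmetric* channel has $\alpha=-\beta=1$ and $R_1=R_2=\bar R$. Its capacity was left open for $\psi(P)<2\bar R$. In that range MQ-DF achieves
$$R_{\text{MQ-DF}}=\bar R+\tfrac12\psi(P),\tag{3}$$
which exceeds the rates of DF and of Gaussian compress-forward [1, Props. 4 and 5].

### C. ALQ Coding

We first describe the scheme on one block of length $\ell$. Let $X\sim\mathcal N(0,PI_\ell)$, let $U_1$ be uniform on $\mathcal V$ and independent of $(X,Z)$, and set
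$$\rho=dX\bmod\Lambda,\qquad U_2=(U_1+\rho)\bmod\Lambda .$$
The dithers $U=(U_1,U_2)$ will be fixed and known to all terminals. Given $U$, the input is discrete, because $dX$ lies in a known coset of $\Lambda$. Relay $i$ computes
$$T_i=\lceil Y_i+U_i\rfloor_\Lambda-U_i .$$
Since $Y_1+U_1\equiv Y_2+U_2\pmod\Lambda$, both relays make the same error $W=(Y_1+U_1)\bmod\Lambda$. This error is uniform on $\mathcal V$ and independent of $(X,Z)$. Therefore
$$T_i=\alpha_iX+Z-W,\qquad T_1-T_2=dX .\tag{4}$$
The subtraction removes the channel noise and the quantization noise together. Delivering $T_1,T_2$ losslessly gives the following rate.

**Theorem 1.** Let $R>\max_i\psi(\alpha_i^2P)$ and $v=Qe^{-2R}$. Then $C_\diamond\ge R$ provided that
$$R_1\ge R-\psi\Big(\frac{\beta^2P}{1+v}\Big),\qquad R_2\ge R-\psi\Big(\frac{\alpha^2P}{1+v}\Big),\tag{5}$$
$$R_1+R_2\ge\tfrac12\log\frac{Q(1+v)}{v^2}.\tag{6}$$

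*Proof.* With $R=\frac12\log(Q/v)$, all three right-hand sides are strictly decreasing in $v$. By lowering $R$ slightly we may assume that the inequalities are strict. By continuity in $P$, it then suffices to construct codes of power $P+\epsilon$ for every $\epsilon>0$.

Take lattices with $\epsilon_\Lambda\to0$. The pair $U$ is equivalent to $(U_1,\rho)$, so Lemma 1(a) gives
$$H(X|U)=h(dX)-h(\rho)\ge\ell R .$$

The residue of $(T_1,T_2)$ modulo $\Lambda\times\Lambda$ is equivalent to $U$. By (4), Lemma 1, and $Q>v$,
$$H(T_1,T_2|U)=h(dX)+h(Z-W)-\log|\mathcal V|-h(\rho)\le\frac\ell2\log\frac{Q(1+v)}{v^2}+o(\ell).$$

Next,
$$H(T_1|T_2,U)\le H(dX|T_2,\rho)=h(dX|T_2)-h(\rho|T_2).$$
Here $h(\rho|T_2)\ge h(\rho|Y_2,W)=h(\rho|Y_2)$. Given $Y_2$, the vector $dX$ is Gaussian with variance $Q/(1+\beta^2P)>v$, so Lemma 1(b) applies. Bounding $h(dX|T_2)$ by linear estimation gives
$$H(T_1|T_2,U)\le\ell\Big[R-\psi\Big(\frac{\beta^2P}{1+v}\Big)\Big]+o(\ell).$$
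The same argument applies with the relays interchanged.

Fix $\ell$ so large that $(\ell R_1,\ell R_2)$ lies strictly inside the Slepian–Wolf region of $(T_1,T_2)$ given $U$. Take $L$ independent blocks. Random binning with weak typicality decoding recovers $(T_1^L,T_2^L)$, and hence $X^L$, with probability tending to one as $L\to\infty$. With probability tending to one we also have
$$\|X^L\|^2\le\ell L(P+\epsilon),\qquad p(X^L|U^L)\le e^{-\ell L(R-\epsilon)}.$$
Fix the binning and a value of $U^L$ for which all three events have conditional probability tending to one. Consider the inputs that satisfy the two displayed conditions and are decoded wrongly with probability at most $\epsilon$. By Markov's inequality they have conditional probability at least $1/2$ for large $L$. Hence there are at least $\frac12e^{\ell L(R-\epsilon)}$ of them, and they form the codebook. ∎

### D. An Upper Bound from Two Copies of the Noise

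Fix a code. Given $(X,V)$, draw $Z_1,Z_2$ independently from the conditional law of $Z$. Each triple $(X,V,Z_i)$ has the law of $(X,V,Z)$. Consequently,
$$V_i=f_i(\alpha_iX+Z_i)\ \text{a.s.},\qquad \tfrac1n\mathbb E\langle Z_1,Z_2\rangle=1-m,\tag{7}$$
where
$$m=\tfrac1n\,\mathbb E\big\|Z-\mathbb E[Z|X,V]\big\|^2 .$$
Thus the relays send the same messages when each is given its own copy of the noise.

**Theorem 2.** Assume $\alpha\beta P\le-1$. Then
$$C_\diamond\le\bar C:=\min\Big\{R_1+\psi(\beta^2P),\ R_2+\psi(\alpha^2P),\ \frac{R_1+R_2}2+\frac14\log Q\Big\}.$$
Moreover, if $e^{2\bar C}>1+Q+\max_i\alpha_i^2P$, then
$$C_\diamond\ge\bar C+\tfrac12\log\big(1-Qe^{-2\bar C}\big).$$

*Proof.* Let $A=(\alpha X+Z_1,\ \beta X+Z_2)$. By (7), $A$ determines $V$, so
$$h(A)=H(V)+h(A|V)\ge H(V)+2h(Z|X,V)=2I(X;V)-H(V)+2h(Z).$$
The last step uses $h(Z|X,V)=h(Z)-H(V|X)$. The Gaussian maximum entropy bound gives
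$$h(A)-2h(Z)\le\frac n2\log\big[(1+\alpha^2P)(1+\beta^2P)-(\alpha\beta P+1-m)^2\big].$$
Since $\alpha\beta P+1\le0$, the bracket is largest at $m=0$, where it equals $Q$. The upper bound now follows from (1) and (2).

For the lower bound, take $e^{2R}=e^{2\bar C}-Q$ in Theorem 1. Then $R=\bar C-\frac12\log(1+v)$. The right-hand sides of (5) become $\bar C-\frac12\log(1+v+\beta^2P)$ and $\bar C-\frac12\log(1+v+\alpha^2P)$. That of (6) becomes $2\bar C-\frac12\log(Q(1+v))$. All three conditions hold by the definition of $\bar C$. ∎

### E. Capacity

The entropy of the relay messages splits as $H(V)=I(X;V)+H(V|X)$, where the second term is the rate spent on the noise. The next theorem says that ALQ trades these two terms optimally. Define
$$D=\frac{(\alpha-\beta)^2}{|\alpha\beta|},\qquad v_0=\frac1{20D^3}\Big(1-\frac1{|\alpha\beta|P}\Big)^2 .$$

**Theorem 3.** Assume $\alpha\beta P<-1$ and $0<v\le v_0$. Let $X\in\mathbb R^n$ be finitely valued and independent of $Z$, with $\mathbb E\|X\|^2\le nP$. Let $V_i=f_i(Y_i)$ be finitely valued. Then
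$$H(V|X)\le\frac n2\log\frac{1+v}v\quad\Longrightarrow\quad I(X;V)\le\frac n2\log\frac Qv .$$

The proof is given in Section IV. It yields the main result.

**Theorem 4.** Assume $\alpha\beta P<-1$, and let
$$R^*=\frac12\log\frac{\sqrt{Q^2+4Qe^{2(R_1+R_2)}}-Q}2,\qquad v=Qe^{-2R^*}.$$
If $v\le v_0$ and (5) holds with $R=R^*$, then $C_\diamond=R^*$. This value is strictly below the cut-set bound.

*Proof.* The definition of $R^*$ is equivalent to equality in (6), that is,
$$R_1+R_2=R^*+\tfrac12\log\frac{1+v}v.\tag{8}$$
Since $Q>1+\alpha_i^2P$ and $v<1$, we have $R^*>\psi(\alpha_i^2P)$ for both $i$. Theorem 1 gives $C_\diamond\ge R^*$.

Now take any code. If $H(V|X)\le\frac n2\log\frac{1+v}v$, then $I(X;V)\le nR^*$ by Theorem 3. Otherwise $I(X;V)=H(V)-H(V|X)<nR^*$ by (1) and (8). Hence $C_\diamond\le R^*$. Finally, (5) and (8) place $R^*$ strictly below each term of (2). ∎

*Remark 1.* The condition $v\le v_0$ says that $R_1+R_2\ge\frac12\log\big(Q(1+v_0)/v_0^2\big)$. For each such sum, (5) allows an interval of values of $R_1$ of length
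$$\psi\Big(\frac{(1+v+\alpha\beta P)^2}{Q(1+v)}\Big)>0,$$
which grows like $\frac12\log P$. The constant $20$ in $v_0$ is not optimized.

### F. Anti-Symmetric Gaussian Primitive Diamond Channel

Here $Q=4P$ and $D=4$, and
$$R^*=\tfrac12\log\Big(2\sqrt{P^2+Pe^{4\bar R}}-2P\Big)=\bar R+\tfrac14\log\frac{4P}{1+v}.\tag{9}$$
Condition (5) always holds, because $4a\le(1+a)^2$ for $a=P/(1+v)$.

**Corollary 1.** For the anti-symmetric channel:

(a) If $P>1$ and $\bar R\ge\frac14\log P+\log\frac P{P-1}+4$, then $C_\diamond$ is given by (9).

(b) For all $P>0$ and $\bar R$ with $\psi(P)<2\bar R$, we have $C_\diamond>R_{\text{MQ-DF}}$.

*Proof.* Part (a) follows from Remark 1, since $v_0=(1-1/P)^2/1280$ and $\frac14\log(4(1+v_0))+\frac12\log1280<4$.

For (b), use ALQ with power $1+P$ and $v=1/4$ for a fraction $\epsilon$ of the time. Use MQ-DF with the remaining power and link rates for the rest. For small $\epsilon$, (3) and (9) give the rate
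$$\bar R+\frac{1-\epsilon}2\,\psi\Big(\frac{P-\epsilon(1+P)}{1-\epsilon}\Big)+\frac\epsilon4\log\frac{16(1+P)}5 .$$
Its derivative at $\epsilon=0$ is $\frac14\big(\log\frac{16}5-\frac1{1+P}\big)>0$. ∎

The gain of (9) over (3) tends to half a bit as $P\to\infty$ and $v\to0$. The table compares the bounds at $P=100$, with all rates in bits.

| $\bar R$ | MQ-DF | ALQ | Upper bound of this paper | Cut-set |
|---|---|---|---|---|
| 3 | 4.665 | 5.049 | 5.161 | 6.000 |
| 4 | 5.665 | 6.133 | 6.161 | 7.329 |
| 8 | 9.665 | 10.161 | equal to ALQ | 11.329 |

*Remark 2.* Some condition on the power is necessary. For $P<1/3$, the rate (3) exceeds (9).

## IV. Proof of Theorem 3

For any pair of auxiliary observations $O=(O_1,O_2)$,
$$H(V)\le I(X,V;O)+H(V_1|O_1)+H(V_2|O_2).\tag{10}$$
We construct two such pairs, with the same marginals. The bounds on the last two terms of (10) weaken when the input is far from Gaussian, or when the noise given $(X,V)$ is far from Gaussian. The first pair penalizes the former deviation. The second pair, built from the two noise copies, penalizes the latter. A suitable average of the two absorbs both losses.

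### A. Normalization and the Residual Noise

By rescaling $X$ and relabeling the relays, assume $\alpha_1=\sqrt r$ and $\alpha_2=-1/\sqrt r$ with $r\ge1$. Write $r_i=\alpha_i^2$. Then $P>1$, $D=(1+r_1)(1+r_2)\ge4$, and $Q=DP$. Set
$$w=1+v,\quad u=\frac vw,\quad k=1-\frac wP,\quad \xi=\frac kD,\quad z=\frac{\xi}{2D},\quad g=1+kz .$$
The hypothesis gives $k\ge(1-1/P)(1-1/1280)$, and hence $v\le k^2/(18D^3)$. Therefore
$$0<k<1,\qquad z\le\frac1{32},\qquad \frac vz\le\frac\xi9\le\frac1{36},\qquad gP+wz=P(1+z).\tag{11}$$

Define
$$b=\tfrac12\log\tfrac1u-\tfrac1nH(V|X)\ \ge0,\qquad x=m-u,\qquad \phi(\eta)=\frac1{u+\eta}.$$
For $\eta\ge0$, define the excess entropy $\Delta(\eta)$ by
$$\tfrac1n\,h(Z+\sqrt\eta\,G\mid X,V)=\tfrac12\log\big(2\pi e(u+\eta)\big)+\Delta(\eta).$$
Equivalently,
$$\tfrac1nI(X,V;Z+\sqrt\eta\,G)=\tfrac12\log\frac{1+\eta}{u+\eta}-\Delta(\eta).\tag{12}$$
The next two lemmas are proved in Appendix B.

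**Lemma 2.** We have $x\ge0$ and $0\le\Delta(\eta)\le\frac x2\phi(\eta)$. For $0<\eta\le\eta'$,
$$\Delta(\eta)-\Delta(\eta')\le\frac x2\big(\phi(\eta)-\phi(\eta')\big),\tag{13}$$
$$\Delta(\eta')-\Delta(\eta)\le\frac x2\,\frac u{\eta'}\big(\phi(\eta)-\phi(\eta')\big).\tag{14}$$

**Lemma 3.** Let $(N_1,N_2)$ be Gaussian, independent of $(X,V,Z_1,Z_2)$, with covariance $\Gamma\otimes I_n$, where $\Gamma$ has eigenvalues $\mu_1\ge\mu_2>0$. Then
$$h(Z_1+N_1,Z_2+N_2\mid X,V)\ge\sum_{i=1}^2h(Z+\sqrt{\mu_i}\,G\mid X,V).$$

### B. Two Auxiliary Receivers

Let $\mathbf a=(\alpha_1,\alpha_2)^T$ and $\mathbf 1=(1,1)^T$, and put
$$\gamma_i=\frac{g\alpha_i}w,\qquad \Sigma=\frac zw\big(\mathbf 1\mathbf 1^T+g\,\mathbf a\mathbf a^T\big),\qquad \eta_i=\Sigma_{ii}-u .$$
Thus $\Sigma_{ii}=z(1+gr_i)/w$ and $\Sigma_{12}=-kz^2/w$. Since $g^2>(g-1)^2$, we have $\Sigma\succ\frac zwI\succ uI$. Define also
$$s=\frac g{wz},\qquad\delta=\psi(sP)-\tfrac1nI(X;\sqrt s\,X+G),\qquad I^*=\tfrac12\log\frac{P(1+z)^2}{wz^2}.$$

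*The first receiver.* Let $N_X,N_Z$ be independent white Gaussian vectors of variances $1/s$ and $(z-v)/w$, and set
$$\tilde O_i=\gamma_i(X+N_X)+Z+N_Z .$$
The added noise $\gamma_iN_X+N_Z$ has variance $\eta_i$. The pair $\tilde O$ is equivalent to $(X+N_X,\,Z+N_Z)$. These two vectors are independent, both unconditionally and given $(X,V)$. By (11), (12), and $\Delta\ge0$,
$$\tfrac1nI(X,V;\tilde O)\le\psi(sP)-\delta+\tfrac12\log\frac{1+z}z=I^*-\delta.\tag{15}$$

*The second receiver.* Let $(N_1,N_2)$ be as in Lemma 3 with $\Gamma=\Sigma-uI$, whose eigenvalues we denote by $\mu_1\ge\mu_2$. Set
$$O_i=\gamma_iX+Z_i+N_i .$$
For each $i$, the triples $(X,V,O_i)$ and $(X,V,\tilde O_i)$ have the same law.

By (7) and (11), the matrix with entries $\frac1n\mathbb E\langle O_i,O_j\rangle$ is dominated, in the positive semidefinite order, by
$$K-x\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad K=\frac{1+z}{w^2}\big(gP\,\mathbf a\mathbf a^T+w\,\mathbf 1\mathbf 1^T\big).$$
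Direct computation gives
$$K_{12}=-\frac{kP(1+z)^2}{w^2},\qquad\det K=\frac{gDP(1+z)^2}{w^3},\qquad\det\Sigma=\frac{gDz^2}{w^2}.$$
Since $K_{12}<0$, the dominating matrix has determinant at most $(1-2\kappa x)\det K$, where
$$\kappa=\frac{|K_{12}|}{\det K}=\frac{w\xi}g .$$
Hence $\frac1nh(O)\le\frac12\log\det(2\pi eK)-\kappa x$. Lemma 3 gives $\frac1nh(O|X,V)\ge\frac12\log\det(2\pi e\Sigma)+\Delta(\mu_1)+\Delta(\mu_2)$. Subtracting,
$$\tfrac1nI(X,V;O)\le I^*-\kappa x-\Delta(\mu_1)-\Delta(\mu_2).\tag{16}$$

### C. The Entropy of One Relay Message

We use Courtade's strong EPI ([14], Theorem 2 of the arXiv version) in the following form. Let $Y=S+E$ in $\mathbb R^n$, where $E$ is Gaussian and independent of $(S,J)$, and let $F$ be a function of $Y$. Then
$$e^{\frac2n(h(Y|J)-I(S;F|J))}\ge e^{\frac2n(h(S|J)-I(Y;F|J))}+e^{\frac2nh(E)}.\tag{17}$$
A codeword has no density, so we shall take $S$ to be the received signal plus a calibrated part of the channel noise. Define
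$$\theta_i=1+z-g(1-r_iz)=z(1-k+gr_i),\qquad t_i=w\Big[\frac{(1-r_iz)^2}{1+z}+\frac{r_iz}g\Big],$$
$$\tau_i=\frac{w(1+r_i)z}{1+z},\qquad p_i=\frac{wr_iz\,\theta_i}{g(1+z)} .$$
Using $1+\eta_i=(1+z+gr_iz)/w$ and expanding, one obtains
$$w-t_i=\tau_i-p_i,\qquad t_i(1+\eta_i)-1=\frac{p_i\theta_i}w,\qquad 1+\eta_i-\frac{2g}w+\frac{g^2t_i}{w^2}=\frac{\theta_i^2}{w(1+z)}.\tag{18}$$
Appendix C shows that $t_i<1$. Together with the second identity, this gives
$$\zeta_i:=\frac1{t_i}-1\in(0,\eta_i),\qquad \omega_i:=\frac{p_iv}{(1-t_i)\tau_i}>0 .$$

**Lemma 4.** For $i=1,2$,
$$\tfrac1nH(V_i|\tilde O_i)\le\tfrac12\log\frac{\tau_i}v+(1+\omega_i)\big(\Delta(\zeta_i)-b\big)+\omega_i\delta .$$

*Proof.* Splitting the added noise, we may write
$$B=Z+\sqrt{\zeta_i}\,G,\qquad \tilde O_i=\gamma_iX+B+\sqrt{\eta_i-\zeta_i}\,G'.$$
Put $S=\alpha_iX+t_iB$. Then $Y_i-S=Z-t_iB$ is Gaussian with variance $1-t_i$ and is independent of $(X,B,G')$.

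If $X$ were $\mathcal N(0,PI)$, then $\tilde O_i$ would have variance $(1+z)(w+gr_iP)/w^2$ and covariance $(w+gr_iP)/w$ with $Y_i$. The variance of $Y_i$ given $\tilde O_i$ would be
$$1+r_iP-\frac{w+gr_iP}{1+z}=\tau_i-v,$$
and that of $S$ given $\tilde O_i$ would be $\tau_i-v-(1-t_i)=p_i$. For the actual input, the same linear estimator gives
$$h(Y_i|\tilde O_i)\le\tfrac n2\log\big(2\pi e(\tau_i-v)\big).\tag{19}$$

The pair $(S,\tilde O_i)$ is equivalent to $(S/t_i,\ \tilde O_i-S/t_i)$. These are two observations of $X$ in independent Gaussian noises. By (18), their total signal-to-noise ratio is
$$\frac{r_i}{t_i}+\frac{r_i(g/w-1/t_i)^2}{\eta_i-\zeta_i}=r_i\,\frac{1+\eta_i-2g/w+g^2t_i/w^2}{t_i(1+\eta_i)-1}=s .$$
So $h(S,\tilde O_i)$ is exactly $n\delta$ below its value for the Gaussian input. Since $h(\tilde O_i)$ is at most its Gaussian value,
$$h(S|\tilde O_i)\ge\tfrac n2\log(2\pi e\,p_i)-n\delta.\tag{20}$$

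The independence of $Y_i-S$ from $(X,B,G')$ gives
$$H(V_i|S,\tilde O_i)=H(V_i|X,B)\le H(V|X,B)=H(V|X)-I(X,V;B).$$
By (12) and $u+\zeta_i=(w-t_i)/(wt_i)$, this yields
$$\tfrac1nH(V_i|S,\tilde O_i)\le\tfrac12\log\frac{w-t_i}v+\Delta(\zeta_i)-b.\tag{21}$$

Apply (17) with $J=\tilde O_i$ and $F=V_i$, multiply by $e^{\frac2nH(V_i|\tilde O_i)}$, and insert (19)–(21). With $c=\frac1nH(V_i|\tilde O_i)-\frac12\log(\tau_i/v)$, the result is
$$(\tau_i-v)(w-t_i)\,e^{2(\Delta(\zeta_i)-b)}\ge p_iv\,e^{-2\delta}+(1-t_i)\tau_i\,e^{2c}.$$
By (18), $(\tau_i-v)(w-t_i)=p_iv+(1-t_i)\tau_i$. Convexity of the exponential now gives
$$\Delta(\zeta_i)-b\ge\frac{c-\omega_i\delta}{1+\omega_i},$$
which is the claim. ∎

### D. Combining the Bounds

Let $\omega=\omega_1+\omega_2$ and
$$\Xi=(1-\omega)\Big[\sum_i\big(\Delta(\zeta_i)-\Delta(\mu_i)\big)-\kappa x\Big]+\sum_i(\omega+\omega_i)\Delta(\zeta_i).$$

**Lemma 5.** We have $\omega<1$ and $\Xi\le0$.

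The proof is in Appendix C. Now average (10) for $\tilde O$ with weight $\omega$ and for $O$ with weight $1-\omega$. Insert (15), (16), and Lemma 4, recalling that $H(V_i|O_i)=H(V_i|\tilde O_i)$. The terms in $\delta$ cancel. Since
$$I^*+\tfrac12\log\frac{\tau_1\tau_2}{v^2}=\tfrac12\log\frac{Qw}{v^2},$$
we obtain
$$\tfrac1nH(V)\le\tfrac12\log\frac{Qw}{v^2}-(2+\omega)b+\Xi .$$
Subtracting $\frac1nH(V|X)=\frac12\log\frac wv-b$ gives
$$\tfrac1nI(X;V)\le\tfrac12\log\frac Qv-(1+\omega)b+\Xi\le\tfrac12\log\frac Qv .$$
This proves Theorem 3. ∎

## V. Non-Perfect Correlation

ALQ relies on an exact cancellation, but its advantage survives a small loss of correlation. Let $C_\diamond(P;\lambda)$ be the capacity when the two unit-variance noises have correlation $\lambda$.

**Proposition 1.** For $0<\lambda<1$, we have $C_\diamond(P;\lambda)\le C_\diamond(P/\lambda;1)$. Moreover, $C_\diamond(P;\lambda)\to C_\diamond(P;1)$ as $\lambda\to1$.

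*Proof.* Relays that observe a common noise of variance $\lambda$ can add private noises of variance $1-\lambda$. Private randomness can be fixed without increasing the average error probability, which proves the inequality. By time-sharing, $C_\diamond(\cdot\,;1)$ is concave, and hence continuous on $(0,\infty)$. The limit superior is therefore at most $C_\diamond(P;1)$.

Conversely, fix a code of length $n$, rate $R$, and error probability at most $\epsilon$ for $\lambda=1$. Its error probability is continuous at $\lambda=1$, because the Ornstein–Uhlenbeck semigroup is strongly continuous on $L^2$. For $\lambda$ near one, Fano's inequality gives $I(X;V)\ge(1-2\epsilon)nR-\log2$. An outer code achieves this mutual information. Now let $n\to\infty$, $\epsilon\to0$, and $R\to C_\diamond(P;1)$. ∎

Under the hypotheses of Theorem 4, the capacity therefore tends to $R^*$ as $\lambda\to1$.

## VI. Conclusion

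For opposite-sign gains, $|\alpha\beta|P>1$, and sufficiently large and balanced links, the capacity of the Gaussian primitive diamond channel with common noise has a closed form. It lies strictly below the cut-set bound and is achieved by aligning the input with the relays' quantization lattice. The exact capacity at intermediate link rates, where ALQ may have to be combined with DF, is not settled here. Neither is the capacity at low power, where Remark 2 shows that the formula must change.

## Appendix A: Proof of Lemma 1

(a) If $A$ has density $f$, then $A\bmod\Lambda$ has density $\bar f(y)=\sum_{t\in\Lambda}f(y+t)$ on $\mathcal V$. Given this residue, the value $A$ has probability $f(A)/\bar f(A)$. Take the expectation of the negative logarithm.

(b) Write $A=A_1+A_2$ with independent $A_1\sim\mathcal N(0,vI)$ and $A_2\sim\mathcal N(a,(\sigma^2-v)I)$. Let $W$ be uniform on $\mathcal V$ and independent of $A_2$. Then $(W+A_2)\bmod\Lambda$ is uniform. By data processing and joint convexity of relative entropy,
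$$\log|\mathcal V|-h(A\bmod\Lambda)\le D_{\rm KL}(A_1+A_2\,\|\,W+A_2)\le\frac{\mathbb E\|A_1-W\|^2}{2(\sigma^2-v)}$$
for every coupling of $A_1$ and $W$. Talagrand's inequality [16] provides a coupling with
$$\mathbb E\|A_1-W\|^2\le2v\,D_{\rm KL}(W\|A_1)=2v\ell\epsilon_\Lambda .\qquad∎$$

## Appendix B: Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* Let
$$y(\eta)=\frac1{2\pi e}\,e^{\frac2nh(Z+\sqrt\eta G\mid X,V)}-u-\eta,$$
so that $\Delta(\eta)=\frac12\log(1+y(\eta)\phi(\eta))$. We use four facts.

1. We have $y(0)=e^{-2H(V|X)/n}-u\ge0$, by the hypothesis of Theorem 3.
2. The function $y$ is nondecreasing, by the conditional EPI.
3. We have $y(\eta)\le m-u=x$, by the maximum entropy bound.
4. For $\eta\le\eta'$, we have $y(\eta)\ge(1-\frac\eta{\eta'})y(0)+\frac\eta{\eta'}y(\eta')\ge\frac\eta{\eta'}y(\eta')$.

The last fact is Costa's theorem [13] that entropy power is concave in the variance of added Gaussian noise. Its conditional form follows from Jensen's inequality, since $\log(e^{a_1}+e^{a_2})$ is convex.

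Facts 1–3 give $0\le y\le x$, and hence the first assertions. The remaining ones use $\log\frac{1+a}{1+a'}\le a-a'$ for $a\ge a'\ge0$. Replacing $y(\eta')$ by the smaller value $y(\eta)$ gives (13). Fact 4 gives (14), because
$$\phi(\eta')-\frac\eta{\eta'}\phi(\eta)=\frac u{\eta'}\big(\phi(\eta)-\phi(\eta')\big)\ge0.\qquad∎$$

*Proof of Lemma 3.* We adapt the estimation argument of Verdú and Guo [17]. Condition on a value of $(X,V)$, so that $Z_1,Z_2$ are i.i.d. Let $\mathcal I(\sigma)=I(Z_1;\sqrt\sigma Z_1+G)$, and let $M(\sigma)$ be the corresponding minimum mean-square error. The I-MMSE relation [18] states that $\mathcal I'=M/2$.

Put $s_i=1/\mu_i$ and write $\Gamma^{-1}=s_1I+(s_2-s_1)\mathbf c\mathbf c^T$ for a unit vector $\mathbf c$. Observing $(Z_1+N_1,Z_2+N_2)$ is statistically equivalent to observing each $Z_i$ at signal-to-noise ratio $s_1$, and also $c_1Z_1+c_2Z_2$ at ratio $s_2-s_1$. By the chain rule and the I-MMSE relation,
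$$I(Z_1,Z_2;Z_1+N_1,Z_2+N_2)=2\mathcal I(s_1)+\frac12\int_0^{s_2-s_1}\tilde M(\sigma)\,d\sigma .$$
Here $\tilde M(\sigma)$ is the error in estimating $c_1Z_1+c_2Z_2$ from the three observations, when the third has ratio $\sigma$.

The third observation can be formed from two additional observations of $Z_1$ and $Z_2$, each at ratio $\sigma$. Hence
$$\tilde M(\sigma)\ge(c_1^2+c_2^2)M(s_1+\sigma)=M(s_1+\sigma).$$
The mutual information is therefore at least $\mathcal I(s_1)+\mathcal I(s_2)$. Add $h(N_1,N_2)=\sum_i\frac n2\log(2\pi e\mu_i)$ and average over $(X,V)$. ∎

## Appendix C: Proof of Lemma 5

*The parameters.* Let $q_i=p_i/\tau_i=r_i\theta_i/(g(1+r_i))$. Since $\theta_i\le zg(1+r_i)$, we have $q_i\le r_iz$, and so
$$q_1+q_2\le(D-2)z\le\min\{\xi/2,\ 1/16\}.$$
By (11) and (18),
$$w-t_i=\tau_i(1-q_i)\ge\tfrac{10}{11}\,w(1+r_i)z,\qquad 1-t_i=w-t_i-v\ge\tfrac78(1+r_i)z .$$
In particular, $t_i<1$. It follows that
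$$\omega_i\le\frac{8v}7\,\frac{r_i}{1+r_i},\qquad \phi(\zeta_i)=\frac{wt_i}{w-t_i}\le\frac{11}{10(1+r_i)z}.$$
Since $r_1r_2=1$, both $\sum_i\frac{r_i}{1+r_i}$ and $\sum_i\frac1{1+r_i}$ equal one. Thus $\omega\le8v/7<10^{-3}$. By Lemma 2 and (11),
$$\sum_i(\omega+\omega_i)\Delta(\zeta_i)\le\frac x2\cdot\frac{16v}7\cdot\frac{11}{10z}\le0.28\,\xi\,\frac x2.\tag{22}$$

*From $\zeta_i$ to $\eta_i$.* By (18) and $\theta_i\le w\Sigma_{ii}$,
$$\phi(\zeta_i)-\phi(\eta_i)=\frac{p_i\theta_i}{(w-t_i)\Sigma_{ii}}\le\frac{wq_i}{1-q_i}.$$
Hence (13) gives
$$\sum_i\big(\Delta(\zeta_i)-\Delta(\eta_i)\big)\le\frac8{15}\,w\xi\,\frac x2.\tag{23}$$

*From $\eta_i$ to $\mu_i$.* We have $\mu_1\ge\eta_1\ge\eta_2\ge\mu_2\ge(z-v)/w$, and
$$\mu_1-\eta_1=\eta_2-\mu_2\le|\Sigma_{12}|=kz^2/w .$$
By (13) and $(1+gr)^2\ge4gr\ge gD$,
$$\Delta(\eta_1)-\Delta(\mu_1)\le\frac x2\,\frac{|\Sigma_{12}|}{\Sigma_{11}^2}=\frac x2\,\frac{wk}{(1+gr)^2}\le\kappa\,\frac x2.\tag{24}$$
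By (14) and (11),
$$\Delta(\eta_2)-\Delta(\mu_2)\le\frac x2\,\frac v{z-v}\,\frac{|\Sigma_{12}|}{(z/w)^2}\le\frac4{35}\,w\xi\,\frac x2.\tag{25}$$

*Summation.* Since $\kappa\ge\frac{32}{33}w\xi$, inequalities (23)–(25) bound the bracket in $\Xi$ by
$$\Big(\frac8{15}+\frac4{35}-\frac{32}{33}\Big)w\xi\,\frac x2\le-0.32\,\xi\,\frac x2 .$$
Together with (22), this gives $\Xi\le(0.28-0.999\cdot0.32)\,\xi x/2\le0$. ∎

## References

[1] Y. Guo, S. C. Draper, and W. Yu, "Modulo quantization coding for primitive relay and diamond channels with correlated noises," arXiv:2606.22313, 2026.

[2] B. Schein, *Distributed Coordination in Network Information Theory*, Ph.D. thesis, MIT, 2001.

[3] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[4] X. Wu, A. Özgür, M. Peleg, and S. Shamai, "New upper bounds on the capacity of primitive diamond relay channels," *Proc. IEEE ITW*, 2019.

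[5] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034, 2026.

[6] A. Sanderovich, M. Peleg, and S. Shamai, "Scaling laws and techniques in decentralized processing of interfered Gaussian channels," arXiv:0801.4129, 2008.

[7] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[8] D. Krithivasan and S. S. Pradhan, "Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function," *IEEE Trans. Inf. Theory*, 2009.

[9] A. Campello, D. Dadush, and C. Ling, "AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping," *IEEE Trans. Inf. Theory*, 2019.

[10] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, 1980.

[11] W. Kang, N. Liu, and W. Chong, "The Gaussian multiple access diamond channel," *IEEE Trans. Inf. Theory*, 2015.

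[12] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, 1998.

[13] M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, 1985.

[14] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, 2018; preprint "Strengthening the entropy power inequality," arXiv:1602.03033.

[15] R. Zamir and M. Feder, "On lattice quantization noise," *IEEE Trans. Inf. Theory*, 1996.

[16] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[17] S. Verdú and D. Guo, "A simple proof of the entropy-power inequality," *IEEE Trans. Inf. Theory*, 2006.

[18] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
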